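\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ei}{\mathsf{i}}
\newcommand{\ej}{\mathsf{j}}
\newcommand{\Ft}{F^{\mathrm{t}}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\average}[1]{\left\langle#1\right\rangle}

\title{Bold Feynman diagrams via inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green's function methods in many-body perturbation theory rest on the bold
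diagrammatic expansion, which expresses the self-energy as a sum of skeleton
diagrams built from the interacting Green's function. Lin and Lindsey proved
this identity of formal power series for Gibbs measures by decomposing each
diagram into a skeleton and its maximal insertions and then comparing
automorphism groups. We give a short, self-contained proof that needs neither
step. We expand the bare propagator in terms of the bold one. Each diagram then
occurs once for every set of its \emph{minimal} insertions, with alternating
signs, and the unwanted diagrams cancel. The same cancellation yields the Dyson
equation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many-body perturbation theory describes an interacting system by expanding
around a non-interacting one. The terms of the expansion are indexed by Feynman
diagrams, whose lines carry the non-interacting Green's function $G^0$, or
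\emph{bare} propagator. Many practical approximations start instead from a
smaller family, the skeleton diagrams, whose lines carry the interacting Green's
function $G$, or \emph{bold} propagator. The claim that the two expansions of the
self-energy $\Sigma$ agree underlies the formalism of Luttinger and
Ward~\cite{LW}.

Lin and Lindsey~\cite[Theorem 4.12]{LL} proved this claim for Gibbs measures with
a quartic interaction. They substitute the bare series for $G$ into the skeleton
diagrams and check that every self-energy diagram is recovered with the correct
coefficient. This requires a unique skeleton decomposition
\cite[Appendix B]{LL} and an analysis of how symmetry factors behave under
insertion \cite[sections 4.3--4.5]{LL}.

\subsection{Contributions}

We prove the same theorem (Theorem~\ref{thm:bold} below) by making the opposite
substitution. If $B$ is the sum of the skeleton diagrams with propagator $P$, we
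evaluate the \emph{bare} series at the propagator
\[
(P^{-1}+B)^{-1}=P-PBP+PBPBP-\cdots .
\]
A diagram with $m$ minimal insertions then acquires the factor $(1-1)^m$. The
only graph theory required is Lemma~\ref{lem:minimal}, which says that minimal
insertions are skeletons and are pairwise disjoint.

The analysis of symmetry factors disappears because we count labeled diagrams,
which is a standard device. The main simplification is that the skeleton
decomposition disappears as well. A proof by maximal insertions, even with
labels, has to show that these neither overlap nor touch, that collapsing them
leaves a skeleton, and that no other decomposition exists. Here the pieces to be
removed are marked in advance, and what remains after their removal need not be a
skeleton. Nor do we need a separate argument identifying the one-particle
irreducible diagrams with $(G^0)^{-1}-G^{-1}$, since this comes out of the same
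computation. No result of~\cite{LL} is used.

\subsection{Related works}

The substitution above is the `shifted action' of Rossi, Werner, Prokof'ev and
Svistunov~\cite{RWPS}. They observe that skeleton counterterms compensate the
corresponding insertions, and they derive the resulting identities using the bold
expansion. We prove the cancellation directly and deduce the bold expansion from
it. Borinsky~\cite{Bor1,Bor2} uses M\"obius functions and the Hopf algebra of
graphs to remove diagrams that contain forbidden subgraphs. Our cancellation may
be viewed as a Boolean case of that principle, or as an instance of the marking
method of Goulden and Jackson~\cite{GJ}. For the labeled counting of Feynman
diagrams, see Faris~\cite{Faris}.

The first part of Lemma~\ref{lem:minimal} is essentially an observation of
Feldman, Salmhofer and Trubowitz~\cite[Proposition 2.7]{FST}. The second part is
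an elementary relative of the non-overlap theorems with which
Reinosa~\cite{Reinosa} justifies skeleton expansions. In the physics literature
the bold expansion is also commonly obtained, at a formal level, from a Legendre
transform; see, e.g.,~\cite{Berges}.

\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:feynman} define the model and its
diagrams. Section~\ref{sec:bold} contains the proof. Appendix~\ref{sec:app}
recalls why the bare series is the asymptotic series of the Green's function.

\section{Preliminaries}\label{sec:prelim}

Let $A$ and $v$ be real symmetric $N\times N$ matrices, with $A$ positive
definite, and set
\[
G^0=A^{-1},\qquad U(x)=\frac18\sum_{a,b=1}^N v_{ab}\,x_a^2x_b^2 .
\]
Write $\average{\,\cdot\,}_0$ for the expectation under the centered Gaussian
measure on $\RR^N$ with covariance $G^0$. When $U\ge0$, the Green's function and
the self-energy at coupling constant $\lambda\ge0$ are
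\begin{equation}\label{eq:analytic}
G(\lambda)=\frac{\average{xx^Te^{-\lambda U}}_0}{\average{e^{-\lambda U}}_0},
\qquad \Sigma(\lambda)=A-G(\lambda)^{-1}.
\end{equation}
The condition $U\ge0$ is needed only when we refer to these integrals. Elsewhere
$\lambda$ is a formal variable, and a \emph{propagator} is any symmetric
$N\times N$ matrix with entries in $\RR[[\lambda]]$. We write
$[n]=\{1,\dots,n\}$.

\section{Feynman diagrams}\label{sec:feynman}

\subsection{Labeled and unlabeled diagrams}

\begin{definition}
Let $V$ be a finite set of positive integers, called vertices. A (labeled)
\emph{diagram} on $V$ is a partition of the set of half-edges
$(V\times[4])\cup\{\ei,\ej\}$ into pairs, called edges. Its order is $|V|$. An
edge is \emph{external} if it contains $\ei$ or $\ej$, and \emph{internal}
otherwise. The diagram is \emph{connected} if the resulting multigraph on
$V\cup\{\ei,\ej\}$ is connected.
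\end{definition}

The only diagram on the empty set is the \emph{trivial} one, consisting of the
edge $\{\ei,\ej\}$. A nontrivial connected diagram is \emph{one-particle
irreducible} (1PI) if it cannot be disconnected by deleting one internal edge. It
is \emph{two-particle irreducible} (2PI), or a \emph{skeleton}, if it cannot be
disconnected by deleting at most two. Equivalently, every splitting of $V$ into
two nonempty parts is crossed by at least two edges in the first case, and by at
least three in the second.

Let $R$ be the group of order $8$ generated by the permutations $(1\,3)$,
$(2\,4)$ and $(1\,2)(3\,4)$. A diagram on $[n]$ can be relabeled by permuting its
vertices and applying an element of $R$ at each vertex, with $\ei$ and $\ej$ held
fixed. These relabelings form a group of order $8^nn!$. Its orbits are the
isomorphism classes of diagrams in~\cite{LL}, and the \emph{symmetry factor}
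$S_\Gamma$ is the order of the stabilizer of $\Gamma$. We denote the sets of
classes of connected, 1PI and 2PI diagrams by $\mathfrak F_2^{\mathrm c}$,
$\mathfrak F_2^{\mathrm{1PI}}$ and $\mathfrak F_2^{\mathrm{2PI}}$.

\subsection{Feynman rules for $G$ and $\Sigma$}

Given a propagator $P$, the \emph{amplitude} $F_\Gamma[P]$ is the matrix whose
$(i,j)$ entry is computed as follows.
\begin{enumerate}
\item Give $\ei$ and $\ej$ the indices $i$ and $j$, and give every other
half-edge an index in $[N]$.
\item Take a factor $P_{ab}$ for each edge with indices $a,b$, and a factor
$-\lambda v_{ab}\delta_{ac}\delta_{bd}$ for each vertex whose half-edges
$1,2,3,4$ have indices $a,b,c,d$.
\item Multiply these factors and sum over the indices on $V\times[4]$.
\end{enumerate}
For nontrivial connected $\Gamma$, the \emph{truncated amplitude}
$\Ft_\Gamma[P]$ is defined in the same way, with $\delta_{ab}$ in place of
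$P_{ab}$ on the two external edges. Both amplitudes are invariant under
relabeling. Define
\begin{equation}\label{eq:series}
\cG[P]=\sum_{\Gamma\in\mathfrak F_2^{\mathrm c}}\frac{F_\Gamma[P]}{S_\Gamma},
\qquad
\cS[P]=\sum_{\Gamma\in\mathfrak F_2^{\mathrm{1PI}}}\frac{\Ft_\Gamma[P]}{S_\Gamma},
\qquad
\cB[P]=\sum_{\Gamma\in\mathfrak F_2^{\mathrm{2PI}}}\frac{\Ft_\Gamma[P]}{S_\Gamma}.
\end{equation}
These are well-defined formal power series, because a diagram of order $n$
contributes a multiple of $\lambda^n$. They are symmetric, because exchanging
$\ei$ and $\ej$ transposes the amplitudes. The \emph{bare expansions} of the
Green's function and of the self-energy are
\begin{equation}\label{eq:bare}
G:=\cG[G^0],\qquad \Sigma:=\cS[G^0].
\end{equation}

The class of a diagram $\Gamma$ on $[n]$ has $8^nn!/S_\Gamma$ members. We may
therefore write each series in~\eqref{eq:series} in \emph{labeled form}, by the
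replacement
\begin{equation}\label{eq:labeled}
\sum_{\text{classes }\Gamma}\frac1{S_\Gamma}
\quad\longrightarrow\quad
\sum_{n}\frac1{8^nn!}\sum_{\Gamma\text{ on }[n]} .
\end{equation}
Symmetry factors play no further role.

\section{Bold diagrams}\label{sec:bold}

\subsection{Minimal insertions}

Let $\Gamma$ be a connected diagram on $V$. For nonempty $X\subset V$, let $d(X)$
be the number of edges leaving $X$, external edges included. This number is
positive since $\Gamma$ is connected, and even since every vertex has four
half-edges.

\begin{definition}
An \emph{insertion} of $\Gamma$ is a nonempty set $X\subset V$ with $d(X)=2$. It
is \emph{minimal} if it contains no other insertion. The set of minimal
insertions is denoted $\Min(\Gamma)$.
\end{definition}

Note that $V$ itself is an insertion unless $\Gamma$ is trivial. Any insertion
$X$ can be regarded as a diagram on $X$, once we choose which of its two leaving
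edges is attached to $\ei$ and which to $\ej$.

\begin{lemma}\label{lem:minimal}
{\rm(a)} An insertion is minimal if and only if it is a skeleton.
{\rm(b)} Distinct minimal insertions are disjoint.
\end{lemma}

\begin{proof}
(a) Split an insertion $X$ into nonempty parts $Y$ and $Y'$, joined by $e$ edges.
Then $d(Y)+d(Y')=2+2e$. If $X$ is minimal, then $d(Y),d(Y')\ge4$, so $e\ge3$ for
every splitting. If it is not, take $Y$ to be a smaller insertion; then
$e\le d(Y)=2$.

(b) If distinct minimal insertions $X$ and $X'$ meet, then $X'\cap X$ and
$X'\setminus X$ are both nonempty. At most $d(X)=2$ edges join them,
contradicting (a) for $X'$.
\end{proof}

\subsection{A motivating example}

Take $N=1$ and $v=1$, so that
$\cB[P]=-\frac32\lambda P+\frac32\lambda^2P^3+O(\lambda^3)$. In the bare series
$\cG$, replace each line by $P-P^2\cB[P]+P^3\cB[P]^2-\cdots$. The coefficient of
$\lambda^2P^5$ in the result can be sorted by the shape of the diagram produced:
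\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
shape & $|\Min(\Gamma)|$ & contribution\\ \hline
two first-order skeletons in series & $2$ & $\frac94(1-2+1)$\\
one first-order skeleton in the loop of another & $1$ & $\frac94(1-1)$\\
a second-order skeleton & $1$ & $\frac32(1-1)$
\end{tabular}
\end{center}
Each minimal insertion either was present in the original diagram or was supplied
by a factor $-\cB[P]$, and the two possibilities cancel. We now show that this
happens at every order.

\subsection{Cancellation of insertions}

\begin{proposition}\label{prop:cancel}
Let $P$ be a propagator, and set $B=\cB[P]$ and $C=\sum_{m\ge0}P(-BP)^m$. Then
\[
\cG[C]=P\qquad\text{and}\qquad\cS[C]=B .
\]
\end{proposition}

\begin{proof}
Direct every edge of every diagram from its smaller half-edge to its larger one,
in the lexicographic order with $\ei$ first and $\ej$ last. Since $C$ is
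symmetric, we may read each factor $C_{ab}$ in this direction.

\emph{Expansion.} Write $\cG[C]$ in the labeled form~\eqref{eq:labeled}. Expand
$C$ on each edge, and write each $B$ in labeled form too. A term of the result is
specified by a connected diagram $\Gamma_0$ together with an ordered list of
skeletons, possibly empty, for each of its edges. If $\Gamma_0$ has order $n_0$
and the skeletons have orders $n_1,\dots,n_k$, then the coefficient of this term
is $(-1)^k\prod_{r=0}^k(8^{n_r}n_r!)^{-1}$. Put $n=n_0+\dots+n_k$. There are
$n!/\prod_r n_r!$ ways to distribute the labels in $[n]$ among the $k+1$
diagrams, keeping the order of the vertices within each. So we may sum instead
over \emph{configurations}, meaning the same data but with vertex sets that
partition $[n]$, each with coefficient $(-1)^k/(8^nn!)$.

\emph{Gluing.} Given a configuration, string each list of skeletons along its
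edge, entering every skeleton at $\ei$ and leaving it at $\ej$. This produces a
connected diagram $\Gamma$ on $[n]$, and the term in question is its coefficient
times $F_\Gamma[P]$. Mark the vertex sets of the $k$ skeletons. By
Lemma~\ref{lem:minimal}(a), they form a subset $M$ of $\Min(\Gamma)$.

Every pair $(\Gamma,M)$ with $\Gamma$ connected and $M\subset\Min(\Gamma)$ arises
from exactly one configuration. Indeed, the members of $M$ are disjoint by
Lemma~\ref{lem:minimal}(b), and each has two leaving edges. They are therefore
strung along chains whose two ends are half-edges outside the marked sets. (They
cannot close up into a ring on their own, since $\Gamma$ is connected.) Replacing
each chain by the edge that joins its ends recovers $\Gamma_0$. Following the
chain in the direction of that edge recovers its list, including the choice of
$\ei$ and $\ej$ for each member, and the members are skeletons by
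Lemma~\ref{lem:minimal}(a). Hence
\begin{equation}\label{eq:Gmarked}
\cG[C]=\sum_{n\ge0}\frac1{8^nn!}
\sum_{\substack{\Gamma\text{ on }[n]\\ \text{connected}}}F_\Gamma[P]
\sum_{M\subset\Min(\Gamma)}(-1)^{|M|}.
\end{equation}

The expansion of $\cS[C]$ involves those configurations in which $\Gamma_0$ is
1PI and its external edges have empty lists. These correspond exactly to the
pairs with $\Gamma$ 1PI and $[n]\notin M$. To see this, note first that replacing
an internal edge by a chain of skeletons does not affect whether a diagram is
1PI. No edge within a skeleton disconnects the diagram, and a link of the chain
does so if and only if the replaced edge did. Second, if $\Gamma$ is 1PI, then an
insertion other than $[n]$ sends at least two edges to the remaining vertices, so
it meets no external edge. Hence
\begin{equation}\label{eq:Smarked}
\cS[C]=\sum_{n\ge1}\frac1{8^nn!}
\sum_{\substack{\Gamma\text{ on }[n]\\ \text{1PI}}}\Ft_\Gamma[P]
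\sum_{\substack{M\subset\Min(\Gamma)\\ [n]\notin M}}(-1)^{|M|}.
\end{equation}

\emph{Cancellation.} The sum of $(-1)^{|M|}$ over all subsets $M$ of a finite set
is $1$ if the set is empty and $0$ otherwise. Every nontrivial connected diagram
has an insertion, and thus a minimal one. So only the trivial diagram survives
in~\eqref{eq:Gmarked}, and $\cG[C]=P$. A diagram survives in~\eqref{eq:Smarked}
if and only if its only minimal insertion is $[n]$. By
Lemma~\ref{lem:minimal}(a) this means that it is a skeleton, so $\cS[C]=\cB[P]$.
\end{proof}

\subsection{Bold diagrammatic expansion for the self-energy}

It remains to choose $P$ so that $C$ is the bare propagator.

\begin{theorem}\label{thm:bold}
Let $G$ and $\Sigma$ be the bare expansions~\eqref{eq:bare}. Then, as formal
power series in $\lambda$,
\begin{equation}\label{eq:bold}
\Sigma=\sum_{\Gamma\in\mathfrak F_2^{\mathrm{2PI}}}\frac{\Ft_\Gamma[G]}{S_\Gamma}.
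\end{equation}
Moreover, the Dyson equation $G=(A-\Sigma)^{-1}$ holds.
\end{theorem}

\begin{proof}
Every skeleton carries at least one factor of $\lambda$. Thus if two propagators
agree modulo $\lambda^n$, their images under $P\mapsto(A-\cB[P])^{-1}$ are
propagators that agree modulo $\lambda^{n+1}$. Iterating this map from $G^0$
therefore converges, coefficient by coefficient, to a propagator $P$ with
$P=(A-B)^{-1}$, where $B=\cB[P]$. For this choice,
\[
G^0=A^{-1}=(P^{-1}+B)^{-1}=\sum_{m\ge0}P(-BP)^m .
\]
Proposition~\ref{prop:cancel} gives $G=P$ and $\Sigma=B$. Hence $\Sigma=\cB[G]$
and $G=(A-\Sigma)^{-1}$.
\end{proof}

\begin{remark}
Equation~\eqref{eq:bold} is the statement of \cite[Theorem 4.12]{LL}. There the
bare expansions are also identified with the asymptotic series of the
functions~\eqref{eq:analytic} as $\lambda\to0^+$. For $G(\lambda)$ this is
verified in Appendix~\ref{sec:app}. It follows that $\Sigma(\lambda)$ has the
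asymptotic series $A-G^{-1}$, which equals $\Sigma$ by Theorem~\ref{thm:bold}.
Thus the theorem is proved whether $G$ and $\Sigma$ are defined by diagrams or by
integrals.
\end{remark}

\subsection{Comments on other interactions}

The form of the vertex entered the proof only through the parity of $d(X)$. Let
$u$ be any tensor of even order $q\ge2$ that is invariant under a group $R$ of
permutations of its indices, and let
$U(x)=|R|^{-1}\sum u_{a_1\cdots a_q}x_{a_1}\cdots x_{a_q}$.
Theorem~\ref{thm:bold} and its proof then hold with $q$ half-edges at each
vertex, the vertex factor $-\lambda u_{a_1\cdots a_q}$, and $|R|$ in place of
$8$. This includes both of the further interactions discussed in
\cite[section 3.4]{LL}.

\appendix
\section{The asymptotic series of the Green's function}\label{sec:app}

We use the Isserlis--Wick theorem~\cite{Isserlis}: the moment
$\average{x_{a_1}\cdots x_{a_{2m}}}_0$ is the sum, over all partitions of $[2m]$
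into pairs, of the product of $G^0_{a_ra_s}$ over the pairs $\{r,s\}$.

Suppose that $U\ge0$. For $t\ge0$, the Taylor polynomial of $e^{-t}$ of degree
$n$ has error at most $t^{n+1}/(n+1)!$. So the numerator and the denominator of
$G(\lambda)$ may be expanded term by term as $\lambda\to0^+$, and the
Isserlis--Wick theorem gives
\[
\average{xx^Te^{-\lambda U}}_0\sim
\sum_{n\ge0}\frac1{8^nn!}\sum_{\Gamma\text{ on }[n]}F_\Gamma[G^0].
\]
The denominator has the same expansion with $\ei$ and $\ej$ omitted, that is,
with $\Gamma$ running over the pairings of $[n]\times[4]$. In any diagram, $\ei$
and $\ej$ lie in the same component, because a component has an even number of
half-edges. A diagram on $[n]$ is therefore specified by choosing the $m$
vertices of that component, a connected diagram on them, and a pairing of the
remaining half-edges. The amplitude factors accordingly, and
$\binom nm/n!=1/(m!\,(n-m)!)$. Hence the series of the numerator is $\cG[G^0]$
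times that of the denominator. The latter has constant term $1$, so
$G(\lambda)\sim\cG[G^0]$. \qed

\begin{thebibliography}{99}

\bibitem{Berges}
J.~Berges, \emph{Introduction to nonequilibrium quantum field theory},
arXiv:hep-ph/0409233 (2004).

\bibitem{Bor1}
M.~Borinsky, \emph{Algebraic lattices in QFT renormalization},
Lett. Math. Phys., 106 (2016), pp.~879--911; arXiv:1509.01862.

\bibitem{Bor2}
M.~Borinsky, \emph{Graphs in perturbation theory: Algebraic structure and
asymptotics}, PhD thesis, Humboldt-Universit\"at zu Berlin, 2018;
arXiv:1807.02046.

\bibitem{Faris}
W.~G. Faris, \emph{Combinatorial species and Feynman diagrams},
S\'em. Lothar. Combin., 61A (2011), Article B61An.

\bibitem{FST}
J.~Feldman, M.~Salmhofer, and E.~Trubowitz, \emph{Regularity of the moving Fermi
surface: the exact selfenergy}, arXiv:cond-mat/9705272 (1997).

\bibitem{GJ}
I.~P. Goulden and D.~M. Jackson, \emph{An inversion theorem for cluster
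decompositions of sequences with distinguished subsequences},
J. London Math. Soc. (2), 20 (1979), pp.~567--576.

\bibitem{Isserlis}
L.~Isserlis, \emph{On a formula for the product-moment coefficient of any order
of a normal frequency distribution in any number of variables},
Biometrika, 12 (1918), pp.~134--139.

\bibitem{LL}
L.~Lin and M.~Lindsey, \emph{Bold Feynman diagrams and the Luttinger-Ward
formalism via Gibbs measures. Part I: Perturbative approach},
arXiv:1809.02900 (2018).

\bibitem{LW}
J.~M. Luttinger and J.~C. Ward, \emph{Ground-state energy of a many-fermion
system. II}, Phys. Rev., 118 (1960), p.~1417.

\bibitem{Reinosa}
U.~Reinosa, \emph{On overlapping Feynman (sub)graphs}, arXiv:2103.07123 (2021).

\bibitem{RWPS}
R.~Rossi, F.~Werner, N.~Prokof'ev, and B.~Svistunov, \emph{Shifted-action
expansion and applicability of dressed diagrammatic schemes},
Phys. Rev. B, 93 (2016), p.~161102; arXiv:1508.03654.

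\end{thebibliography}

\end{document}
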